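# Smoothing normal crossing surfaces with trivial canonical bundle by one quadratic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doi and Yotsutani proved that a compact $d$-semistable simple normal crossing surface with trivial canonical bundle has a differentiable smoothing whose fibres are complex surfaces with trivial canonical bundle. No Kähler or cohomological hypothesis is needed. We give a short, self-contained proof. Its analytic part is one quadratic equation for one complex function, solved by the contraction principle.

## 1. Statement and background

Let $X$ be a compact connected complex surface with simple normal crossings, so locally $X=\{z_1\cdots z_r=0\}\subset\mathbb C^3$. Let $D$ be its singular locus, $\tilde X$ its normalization, and $\tilde D\subset \tilde X$ the preimage of $D$. Each double curve $C$ has two *sides* in $\tilde X$, with normal bundles $N$ and $N'$. As in [DY], we also allow both sides to lie on the same component. There are two hypotheses.

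**(K) Trivial canonical bundle.** There is a meromorphic 2-form $\Omega$ on $\tilde X$, with divisor $-\tilde D$, whose residues on the two sides of each double curve are opposite.

**(S) $d$-semistability** [F1]. The line bundle $\mathcal T^1_X=\mathcal Ext^1(\Omega^1_X,\mathcal O_X)$ on $D$ is trivial.

The dual of $\mathcal T^1_X$ is locally generated by the equation $z_1\cdots z_r$. So (S) says that there are holomorphic pairings $s_C:N\otimes N'\to\mathcal O_C$, nondegenerate away from the triple points, such that at a triple point the pairing along the $z_i$-axis is
$$a_i(z_i)\,z_1z_2z_3,\qquad a_1(0)=a_2(0)=a_3(0)\neq0. \tag{1}$$
Here the other two coordinates serve as fibre coordinates on $N$ and $N'$.

**Theorem 1.** *Assume (K) and (S). There are a smooth 6-manifold $\mathcal X$ and a proper smooth surjection $\varpi:\mathcal X\to\Delta=\{t\in\mathbb C:|t|<\epsilon\}$, with connected fibres $X_t$, such that:*

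1. *$X_0=X$, and $\varpi$ is a submersion on $\mathcal X\setminus D$;*
2. *for $t\ne0$, $X_t$ has a complex structure with a nowhere zero holomorphic 2-form $\Omega_t$;*
3. *with $\Omega_0=\Omega$, the fibrewise form $(\Omega_t)$ is continuous on $\mathcal X\setminus D$.*

Since $T^{0,1}X_t=\ker\Omega_t$, the complex structures are also continuous on $\mathcal X\setminus D$. Thus we obtain all of conclusions (a)–(d) of [DY, Theorem 1.3].

**Previous results.** Friedman [F1] smoothed $d$-semistable K3 surfaces. Kawamata–Namikawa [KN], Chan–Leung–Ma [CLM] and Felten–Filip–Ruddat [FFR] extended his theorem by logarithmic deformation theory. These results are holomorphic or formal rather than merely differentiable, but they assume that $X$ is algebraic or has Kähler components.

Doi [D] proved Theorem 1 without triple points, and Doi–Yotsutani [DY] treated triple points. Theirs is the only proof I know in this generality. It glues $SU(2)$-structures and then applies Doi's existence theorem [D, Theorems 4.1 and 4.2], which is modelled on Joyce's perturbation theory for special holonomy.

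**What is new.** Proposition 2 below, proved in a page, replaces that existence theorem. We keep the 2-form closed throughout and solve only the scalar equation $\Omega_t\wedge\Omega_t=0$. This removes the $SU(2)$-structures, the nonlinear projection onto them, and the $L^8$ torsion estimates. It also removes the need to construct Hermitian forms that match along the necks and at triple points. The analytic inputs are the Hodge decomposition, Euclidean Sobolev and interior elliptic estimates, and the Newlander–Nirenberg theorem.

Plumbing normal bundles and cutting off a primitive, as in Section 3, follows [D, DY]. Treating a closed 2-form with a pointwise constraint as an elliptic problem is due to Donaldson [Do]. Our operator $S$ is a version of the four-dimensional Beurling transform of Donaldson–Sullivan [DS].

**A point about the hypothesis.** In [DY], $d$-semistability is written curve by curve, as
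$$N\otimes N'\otimes\mathcal O_C(\text{triple points})\cong\mathcal O_C, \tag{W}$$
and is identified with (S). The two agree when there are no triple points. In general (W) omits the equalities in (1). The proof in [DY] uses those equalities, in condition (J) of its §3.1, so Theorem 1 covers every surface to which that proof applies.

The appendix, which the main proof does not use, extends Theorem 1 to (W) under a nondegeneracy condition. It also shows that Theorem 1 is false under (W) alone.

## 2. Correcting a closed 2-form

Call a complex 2-form $\varphi$ on a 4-manifold *null* if $\varphi^2=0$ and $\varphi\wedge\bar\varphi$ is nowhere zero. Such a form is decomposable, and $\ker\varphi$ is the bundle $T^{0,1}$ of an almost complex structure for which $\varphi$ has type $(2,0)$.

If also $d\varphi=0$, then $\iota_{[v,w]}\varphi=L_v\iota_w\varphi-\iota_wL_v\varphi=0$ for sections $v,w$ of $\ker\varphi$. By Newlander–Nirenberg we get the classical fact that *a smooth closed null form is a holomorphic volume form for a complex structure.*

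Let $M_t$, $0<|t|<\epsilon$, be the fibres of a smooth bundle of closed 4-manifolds. Let $h_t$ be Riemannian metrics and $\omega_t$ complex 2-forms on them, smooth in $t$. We say that these data have *bounded geometry* if every point is the centre of a chart onto a ball of fixed radius in which
$$h_t,\qquad h_t^{-1},\qquad \omega_t,\qquad (\omega_t\wedge\bar\omega_t)^{-1}$$
are bounded in each $C^k$, independently of the point and of $t$.

Write $\|\cdot\|$ for the Sobolev norm $H^4$ (four derivatives in $L^2$), and $K$ for constants independent of $t$. The charts centred on a maximal separated net form a cover of bounded multiplicity. Summing the Euclidean Sobolev inequalities and the interior estimate for $d+d^*$ over this cover gives
$$\sup|u|\le K\|u\|,\qquad \|u\wedge v\|\le K\|u\|\,\|v\|, \tag{2}$$
$$\|u\|\le K\big(\|du\|_{H^3}+\|d{*u}\|_{H^3}+\|u\|_{L^2}\big). \tag{3}$$
The constants do not depend on the volume, diameter or spectrum of $M_t$.

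**Proposition 2.** *Suppose that the data have bounded geometry, that $d\omega_t=0$, and that $\|\omega_t^2\|\to0$ as $t\to0$. Then for small $t$ there are smooth closed null forms $\Omega_t$, continuous in $t$ in the $C^0$ topology, with $\sup|\Omega_t-\omega_t|\le K\|\omega_t^2\|$.*

*Proof.* Drop the index $t$ and orient $M$ by $\omega\wedge\bar\omega$.

*Step 1: make $\omega$ self-dual.* The function $e=\omega^2/(\omega\wedge\bar\omega)$ is uniformly small by (2). Put $\lambda=e/(1+\sqrt{1-|e|^2})$. Then $e-2\lambda+\bar e\lambda^2=0$, so $\varphi=\omega-\lambda\bar\omega$ is null. Let $J$ be its almost complex structure, and replace $h$ by $h+h(J\cdot,J\cdot)$. This pointwise formula preserves bounded geometry and smoothness in $t$.

For a Hermitian metric, forms of type $(2,0)$ and $(0,2)$ are self-dual. Hence $\omega$, a combination of $\varphi$ and $\bar\varphi$, is now self-dual.

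*Step 2: a linear operator.* By the Hodge decomposition, each 2-form $\sigma\in H^4$ is uniquely $\sigma=a+*b$, with $a$ closed and $b$ exact. The two summands are $L^2$-orthogonal. Define
$$S\sigma=a+b=\sigma+(b-*b).$$
Then $S\sigma$ is closed. Since $b-*b$ is anti-self-dual,
$$\omega\wedge S\sigma=\omega\wedge\sigma. \tag{4}$$
Moreover $db=0$, $d{*b}=d\sigma$ and $\|b\|_{L^2}\le\|\sigma\|_{L^2}$. So (3) gives $\|S\sigma\|\le K\|\sigma\|$.

*Step 3: the equation.* For a complex function $f$, the form $\Omega=\omega+S(f\bar\omega)$ is closed. By (4), the equation $\Omega^2=0$ is
$$\boxed{\,f=F(f):=-\frac{\omega^2+\big(S(f\bar\omega)\big)^2}{2\,\omega\wedge\bar\omega}\,}$$
By (2) and Step 2,
$$\|F(0)\|\le K\|\omega^2\|,\qquad \|F(f)-F(f')\|\le K(\|f\|+\|f'\|)\,\|f-f'\|.$$
Once $\|\omega^2\|<1/(8K^2)$, the map $F$ is a $\frac12$-contraction of the ball $\|f\|\le 1/(4K)$ into its interior. Its fixed point satisfies $\|f\|\le2K\|\omega^2\|$. This gives the stated estimate. In particular $\Omega\wedge\bar\Omega>0$ for small $t$, so $\Omega$ is null.

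*Step 4: regularity.* Write $\Omega=\omega+f\bar\omega+\tau$, where $\tau\in H^4\subset C^{1,1/2}$ is anti-self-dual and uniformly small. The equation reads
$$e+2f+\bar ef^2+\tau^2/(\omega\wedge\bar\omega)=0.$$
Its small root is $f=G(x,\tau)$, where $G$ is smooth and $\partial_\tau G=O(|\tau|)$.

On anti-self-dual forms the Hodge Laplacian is $\Delta_h=2(d^*d\,\cdot)^-$. So $d\Omega=0$ implies
$$\Delta_h\tau+2\big(d^*d(G(x,\tau)\bar\omega)\big)^-=0.$$
This is a system in divergence form. Its leading coefficients depend smoothly on $(x,\tau)$ and are close to those of $\Delta_h$, so it is strongly elliptic. Schauder regularity improves $\tau\in C^{k,1/2}$ to $\tau\in C^{k+1,1/2}$ for every $k\ge1$. Hence $\Omega$ is smooth.

*Step 5: continuity.* Trivialize the bundle near $t_0\neq0$. The Banach spaces of closed and of exact $H^4$ forms do not depend on $t$. The isomorphism $(a,b)\mapsto a+*_tb$ is norm-continuous in $t$, hence so are its inverse and $S_t$. For $t$ near $t_0$, the contraction property gives
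$$\|f_t-f_{t_0}\|\le2\|F_t(f_{t_0})-F_{t_0}(f_{t_0})\|,$$
which tends to $0$ as $t\to t_0$. ∎

## 3. Proof of Theorem 1

It remains to construct the family and a closed form with small square on each fibre.

### 3.1 Coordinates at a triple point

**Lemma 3.** *The coordinates at a triple point can be chosen so that $a_1=a_2=a_3=1$ in (1), and so that, for a constant $c\ne0$,*
$$\Omega=c\;d\log z_i\wedge d\log z_j\quad\text{on }\{z_k=0\}$$
*for each cyclic permutation $(i,j,k)$ of $(1,2,3)$.*

*Proof.* Write $\Omega=u_k\,d\log z_i\wedge d\log z_j$ on $\{z_k=0\}$. By (K), the units $u_k$ agree on the axes. Let $c$ be their value at the origin. We make three changes of coordinates.

First, replace each $z_j$ by a function of $z_j$ so that the residue on its axis is $\pm c\,d\log z_j$. Now $u_k=c$ on the axes.

Second, multiply each $z_{i+1}$ by $a_i(z_i)/a_i(0)$ (indices mod 3), and multiply $z_1$ also by $a_1(0)$. Now all $a_i=1$. On its own axis each coordinate has changed only by a constant factor, so still $u_k=c(1+z_iz_jv_k)$ with $v_k(z_i,z_j)$ holomorphic.

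Third, for each cyclic $(i,j,k)$, multiply $z_j$ by $\exp\big(z_i\int_0^{z_j}v_k\,dz_j\big)$. This makes $u_k=c$. The factor equals $1$ on the other two branches, and hence on $D$, so it disturbs nothing else. ∎

### 3.2 The family

Choose Hermitian norms on all the bundles $N,N'$. For each side choose a smooth tubular neighbourhood in $\tilde X$ inducing the identity on the normal bundle. Over small discs around the triple points, take the norms and tubular neighbourhoods given by the coordinates of Lemma 3. For example, use the exponential map of a metric that is Euclidean in those coordinates.

Multiply these coordinates and all the norms by a large constant $\Lambda$, and all $s_C$ by $\Lambda^3$. We may then take the discs to have radius $3$. Put
$$V_C=\{(x,y,y')\in N\oplus N' : x\in C,\ |y|,|y'|<3\},\qquad \varpi=s_C(y,y').$$
The part of $V_C$ over a disc is the polydisc $\{|z_1|,|z_2|,|z_3|<3\}$, and there $\varpi=z_1z_2z_3$. Identifying the three copies of each polydisc gives a complex threefold $\mathcal V$ with a holomorphic function $\varpi$, whose critical set is $D$.

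The tubular neighbourhoods fit together to give a map from $\mathcal V_0=\varpi^{-1}(0)$ to $X$. It is the identity on the compact set $D$ and a local homeomorphism near $D$. So for large $\Lambda$ it identifies $\mathcal V_0$ with a neighbourhood of $D$ in $X$, diffeomorphically on each branch.

Define $\rho:\mathcal V\to[0,3)$ to be $\max(|y|,|y'|)$ outside the polydiscs, and the median of $|z_1|,|z_2|,|z_3|$ inside them. This function is continuous and proper. For small $\epsilon$, consider the collar
$$A=\{1<\rho<2,\ |\varpi|<\epsilon\}.$$
A point of $A$ lies in some $V_C$, over the complement of the unit discs, with (say) $1<|y|<2$. In a polydisc, take $x$ to be the largest coordinate. Over that complement $|\varpi|$ is comparable to $|y||y'|$, so $|y'|=O(\epsilon)$. Also $y'$ is determined smoothly by $x$, $y$ and $\varpi$. Therefore
$$(x,y,y')\mapsto\big((x,y,0),\varpi\big) \tag{5}$$
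defines a diffeomorphism $A\to(A\cap\mathcal V_0)\times\Delta$ preserving $\rho$. In a polydisc it sets the smallest coordinate to zero, so it does not depend on the choice of $C$.

Glue by (5):
$$\mathcal X=\{\rho<2,\ |\varpi|<\epsilon\}\ \cup_A\ \big(X\setminus\{\rho\le1\}\big)\times\Delta .$$
Cutting at $\rho=3/2$ shows that $\mathcal X$ is Hausdorff and that $\varpi:\mathcal X\to\Delta$ is proper. Each $X_t$ with $t\neq0$ consists of the truncated components of $X$ joined by necks along the double curves, so it is connected. Statement 1 holds by construction.

### 3.3 The closed form

Let $\psi$ be the residue of $\Omega$ on the side of $C$ with normal bundle $N$. On the fibre $\{\varpi=t\}\subset V_C$, for $t\ne0$, put
$$\theta=d\log y\wedge\psi=-\,d\log y'\wedge\psi .$$
Since $dx\wedge\psi=0$, the two expressions agree and do not depend on the holomorphic frames of $N,N'$. The form $\theta$ is null. In a polydisc it equals $c\,d\log z_1\wedge d\log z_2$ for all three curves, because $\sum d\log z_i=0$ on the fibre.

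Write $O(|y|)$ for a function or form whose coefficients in the coordinates $(x,\log y)$, and each of their derivatives, are bounded by a constant times $|y|$. On the punctured tubular neighbourhood in $N$, consider the closed form
$$\alpha=\Omega-d\log y\wedge\psi .$$
It vanishes over the discs, by Lemma 3. Elsewhere $\alpha=O(|y|)$. To see this, let $(z,w)$ be holomorphic coordinates on $\tilde X$ with $C=\{w=0\}$, inducing $(x,y)$ on $N$. Then $\Omega=g(z,w)\,d\log w\wedge dz$ and $\psi=g(x,0)\,dx$, while Taylor's theorem gives $z=x+O(|y|)$ and $w=y(1+O(|y|))$.

Let $R$ be the real radial vector field of $N$, and let $m_u(x,y)=(x,e^{-u}y)$. By Cartan's formula,
$$\xi=\int_0^\infty m_u^*(\iota_R\alpha)\,du$$
satisfies $d\xi=\alpha$. Also $\xi=O(|y|)$, and $\xi=0$ over the discs. By (K), the same construction on the other side gives $\xi'=O(|y'|)$ with $d\xi'=\Omega+d\log y'\wedge\psi$.

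Pull $\xi$ and $\xi'$ back by the two projections of $N\oplus N'$. Let $\chi$ be a fixed smooth function of $|y|/|y'|$ that equals $0$ below $1/2$ and $1$ above $2$. On $X_t\cap V_C$ define
$$\omega_t=\theta+d\big(\chi\,\xi+(1-\chi)\,\xi'\big).$$
In the polydiscs $\omega_t=\theta$, so the definitions for different $C$ agree. Where $|y|\ge2|y'|$, the form $\omega_t$ is the pullback of $\Omega$ by $(x,y,y')\mapsto(x,y)$, and symmetrically where $|y'|\ge 2|y|$. So it agrees with $\Omega$ on the collar, and extends by $\Omega$ to a closed form on $X_t$.

The form $\omega_t$ is null except on the *bands* $\{1/2\le|y|/|y'|\le2\}$ outside the polydiscs. There $|y|$ and $|y'|$ are comparable to $|t|^{1/2}$. Hence, with all derivatives in $(x,\log y)$,
$$\omega_t=\theta+O(|t|^{1/2})\quad\text{on the bands.} \tag{6}$$

### 3.4 Conclusion

Shrinking $\epsilon$, cover $\mathcal X$ by finitely many coordinate patches, each relatively compact in a larger one, with the following coordinates along the fibres:

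- fixed coordinates of $X\setminus D$, in the product piece;
- $(x,\log y)$, near a point of $D$ that is not triple, using frames with $\varpi=yy'$;
- $(\log z_1,\log z_2)$, near a triple point.

Patch the Euclidean metrics of these coordinates by a partition of unity on $\mathcal X$. This gives metrics $h_t$.

The coordinate vector fields, such as $y\partial_y-y'\partial_{y'}$ and $z_1\partial_{z_1}-z_3\partial_{z_3}$, extend smoothly across $t=0$. So do the Jacobian matrices of the coordinate changes: along $D$ these changes are composed of $\log y\mapsto\log y+\log g(x)$, changes of $x$, and the relations $\log y+\log y'=\log t$ and $\sum\log z_i=\log t$.

By compactness, every point of $X_t$ is therefore the centre of a coordinate ball of fixed radius on which $h_t^{\pm1}$ is uniformly bounded in each $C^k$. The bounds on $\omega_t$ and $(\omega_t\wedge\bar\omega_t)^{-1}$ follow from $\alpha=O(|y|)$ and (6) near $D$, and from compactness away from $D$. So the data have bounded geometry.

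On a band, $\log|y|$ ranges over an interval of bounded length, so the bands have bounded volume. Since $\theta^2=0$, (6) gives
$$\|\omega_t^2\|\le K|t|^{1/2}.$$
After shrinking $\epsilon$ again, Proposition 2 gives smooth closed null forms $\Omega_t$, continuous for $t\neq0$, with $\sup|\Omega_t-\omega_t|\le K|t|^{1/2}$. This proves statement 2.

Near a point of $X\setminus D$, the metrics $h_t$ extend smoothly to $t=0$, and $\omega_t$ is the pullback of $\Omega$ by a smooth local retraction onto $X$. So $\Omega_t\to\Omega$ uniformly there. This proves statement 3. ∎

## Appendix. The curve-by-curve condition (W)

Here the components of $X$ are smooth, and $X$ satisfies (K) and (W). For Type III K3 surfaces, the dependence of (S) on periods and gluing parameters is well known; see [AE, §4].

A double curve through a triple point carries a nowhere zero 1-form with simple poles exactly at the triple points. So it is a $\mathbb P^1$ with two triple points. These curves are the edges of a trivalent graph $\Gamma$, and their sides form *polygons* (cycles of rational curves) in $\tilde X$.

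**Proposition 4.** *Suppose that each connected component of $\Gamma$ carries a polygon with nondegenerate intersection matrix. Then the conclusion of Theorem 1 holds.*

This covers both smoothing examples with triple points in [DY], which contain polygons of determinant $4$ and $-8$ respectively.

*Proof.* On each component of $\Gamma$ the iterated residues of $\Omega$ are $\pm c$. Orient each side $E$ from the end with residue $c$ to the end with residue $-c$, and fix a coordinate $x_E$ running from $0$ to $\infty$. Let $E^-$ and $E^+$ be the preceding and following sides of its polygon, and let $E'$ be the other side of the same edge.

The gluing has the form $x_Ex_{E'}=\lambda_E=\lambda_{E'}$. Every choice of the $\lambda_E\in\mathbb C^*$ gives a surface $X^\lambda$ satisfying (K) and (W). We first choose $\lambda$ so that (S) holds.

Put $n=E^2$. By (W), $(E')^2=-2-n$. Fix meromorphic sections $\sigma_E$ of the conormal bundles with no zero or pole except at $x_E=\infty$. Up to scale, $s_C=x_E^{-1-n}\sigma_E\sigma_{E'}$.

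At each triple point, use the coordinates of the three outgoing sides on the three axes. Up to factors independent of $\lambda$, the leading coefficient of $s_C$ is $\lambda_E^{-2-n}/\lambda_{E^-}$ at the tail of $E$, and $\lambda_E^{-1}/\lambda_{E'^-}$ at its head. The ratio of head to tail is
$$\mu_E=\text{const}\cdot\lambda_E^{1+n}\,\lambda_{E^-}/\lambda_{E'^-}.$$
The $s_C$ can be rescaled to satisfy (1) exactly when $\prod_{\text{edges}}\mu_E^{m_E}=1$ for all $m\in H_1(\Gamma,\mathbb Z)$. Here $m_{E'}=-m_E$, and the cycle condition at the tail of $E$ is $m_E+m_{E'^+}=m_{E^-}$. So the exponent of $\lambda_E$ in this product is
$$(1+n)m_E+m_{E^+}+m_{E'^+}=m_{E^-}+n\,m_E+m_{E^+}=\Big(\sum_F m_FF\Big)\cdot E .$$

Suppose all these exponents vanish. Then $m$ vanishes on each nondegenerate polygon, hence on all three edges at its vertices. The relation $m_{E^-}+nm_E+m_{E^+}=0$ propagates this vanishing to adjacent vertices, so $m=0$. Thus the monomial map $(\mathbb C^*)^{\text{edges}}\to\operatorname{Hom}(H_1(\Gamma),\mathbb C^*)$ is injective on characters, and so is surjective. Some $X^\lambda$ therefore satisfies (S). Let $\mathcal X$ be its family from Theorem 1.

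On one side of each edge, the change of gluing is the time-one flow of a vector field vanishing at both ends. Extend these fields, and zero on the remaining sides, to a smooth field $v$ on $\tilde X$ tangent to $\tilde D$. Its time-one flow induces a homeomorphism $\phi:X\to X^\lambda$ that is a diffeomorphism on each component. Use $\phi$ to identify $X$ with the central fibre.

Extend $v$ to a vertical vector field on $\mathcal X\setminus D$. It is complete, since $v$ is complete and the other fibres are compact. Let $H$ be its time-one flow. The forms $H_*\Omega_t$ converge to $\phi_*\Omega$, which is $\Omega$ under our identification. ∎

**Proposition 5.** *There is a surface satisfying (K) and (W) for which the conclusion of Theorem 1 fails.*

*Proof.* Let $X_\pm$ be blow-ups of $\mathbb P^2$ at three smooth points on each side of the coordinate triangle. The strict transforms $D_\pm$ are triangles of $(-2)$-curves. Choose the points so that the classes $q_\pm=\mathcal O(D_\pm)|_{D_\pm}\in\operatorname{Pic}^0(D_\pm)=\mathbb C^*$ satisfy $q_-=1$ and $|q_+|\neq1$.

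Take also three copies of $\mathbb P^1\times\mathbb P^1$, each blown up once on each of two opposite sides of its toric boundary. Their sides have self-intersections $(0,-1,0,-1)$. Glue the five surfaces as the faces of an oriented triangular prism, with $X_\pm$ at the top and bottom and the $(-1)$-curves along the vertical edges. The toric 2-forms give (K). The two self-intersections on each edge sum to $-2$, which gives (W).

Let $\delta=\{|z_1|=|z_2|=\text{const}\}$ be a small torus near a corner of $D_+$. We use the standard period formula for anticanonical pairs [F2, §3]. A class $L$ orthogonal to all boundary components is represented by a cycle $\gamma_L$ in the interior, and $\exp(2\pi i\int_{\gamma_L}\Omega/\int_\delta\Omega)$ is, up to inversion, the restriction of $L$ to the boundary. Let $\gamma_\pm$ represent $D_\pm$, and put $\gamma=\gamma_+-\gamma_-$. Then
$$\textstyle\int_\gamma\Omega\big/\int_\delta\Omega\notin\mathbb R,\qquad \gamma^2=\gamma\cdot\delta=\delta^2=0.$$
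Both cycles are null-homologous in $X$. For $\gamma$ this holds because the two $0$-curves of each lateral face are homologous.

Suppose a family as in Theorem 1 exists, and move $\gamma$ and $\delta$ into $X_t$ for small $t$. By statement 3 their period ratio is still not real. So they span an isotropic plane in $H_2(X_t,\mathbb R)$.

A retraction of a neighbourhood onto $X$ restricts to a map $r:X_t\to X$ of degree one over each component. Hence $r^*$ preserves intersection forms, and its image annihilates $\gamma$ and $\delta$.

By Mayer–Vietoris, a class on $\tilde X$ comes from $X$ if its degrees agree on the two sides of each of the nine edges. Since $b^-(\tilde X)=9+9+3\cdot3=27$, the space $H^2(X,\mathbb R)$ contains a negative definite subspace of dimension $18$. The orthogonal complement of its pullback is nondegenerate and contains an isotropic plane. So $b^-(X_t)\ge20$.

But a compact connected surface with trivial canonical bundle is a K3 surface, a torus or a primary Kodaira surface [BHPV, Chapter VI], and so has $b^-\le19$. ∎

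The proof in [DY, §3.4] obtains its conclusion (d) from the convergence $\Omega_t\to\Omega$. Proposition 5 therefore shows that it cannot work under (W) alone. For surfaces like this one, which are not $d$-semistable in Friedman's sense, I do not decide whether the complex structures could converge without the volume forms converging to $\Omega$.
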